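\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[plainpages=false,colorlinks=false,pdfpagelabels]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mH}{\mathcal H}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}

\begin{document}

\title[Harmonic morphisms on conformally flat 3-manifolds]{Harmonic morphisms on conformally flat 3-manifolds}
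\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify harmonic morphisms from conformally flat $3$-manifolds to surfaces, with no assumption on critical points or on the horizontal distribution. Locally there is a family attached to confocal cyclides which has no counterpart in higher dimensions. On complete manifolds only its Killing members survive. In particular, every non-constant harmonic morphism on a conformally flat $3$-sphere factors through a weighted Hopf map, and the only submersive one is the Hopf fibration.
\end{abstract}

\maketitle

\section{Introduction}

The equations of a harmonic morphism are overdetermined, and they can often be solved completely once the curvature of the domain is restricted \cite{BW}. For space forms this was done by Baird and Wood in dimension $3$ \cite{BW1,BW2}, and by Bryant for one-dimensional fibers in higher dimensions \cite{Br}. Pantilie \cite{P} treated real-analytic conformally flat domains of dimension at least $4$. There, a harmonic morphism with one-dimensional fibers either is of Killing type or has integrable horizontal distribution.

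In dimension $3$ conformal flatness is a condition of third order, and less is known. Heller \cite{He1} used the Chern--Simons functional to prove that a harmonic morphism from a conformally flat $S^3$ to $S^2$ is the Hopf fibration of the round sphere, under two hypotheses: the map is a submersion, and the curvature of its horizontal distribution vanishes nowhere. Conformally flat $3$-manifolds with a unit Killing field are studied in \cite{He2} and \cite{AR}.

Here we remove both of Heller's hypotheses, and also the assumption on the topology. The main result is local and holds for smooth metrics (Theorem \ref{local}). If the horizontal distribution is integrable, the metric has an explicit normal form. If it is not, then the metric is locally
$$g=g_{S^3}/q,\qquad q\text{ a polynomial of degree at most $2$ on }\R^4\supset S^3,$$
and unless the curvature is constant, the fibers are determined by the Ricci tensor up to a choice between two line fields. Conversely, every such metric carries two local harmonic morphisms wherever its Ricci eigenvalues are distinct. For generic $q$ these are not of Killing type and their horizontal distributions are not integrable. So Pantilie's alternative fails in dimension $3$, even if constant curvature is admitted as a third case (Proposition \ref{example}).

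For complete metrics the alternative does hold, and we list all universal coverings (Theorem \ref{complete}). On $S^3$ only the metrics $g_{S^3}/(k^2|z_1|^2+l^2|z_2|^2)$ remain, up to scale, with the weighted Hopf maps followed by rational functions (Theorem \ref{sphere}). The submersive case is Heller's theorem without its non-degeneracy assumption. It also follows that a closed conformally flat $3$-manifold with a non-constant harmonic morphism is finitely covered by $S^3$ or by the product of a surface and a circle.

The proof does not use the Chern--Simons functional. We integrate the equations of conformal flatness along the CR structure of the horizontal distribution. This leads to an algebraic relation of degree $5$, and the fact that a quintic is not a square yields the one equation which is missing.

\section{Conformal Foliations by Geodesics}

We recall the facts on harmonic morphisms that we need, and write down the condition of conformal flatness in a frame adapted to the fibers. Manifolds are smooth and connected, $(P,g)$ is a Riemannian $3$-manifold, $M$ is a Riemann surface, and conformally flat means locally conformally flat.

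\subsection{Harmonic Morphisms}

A map is a harmonic morphism if it pulls local harmonic functions back to harmonic functions. By the theorem of Fuglede and Ishihara, this holds if and only if it is harmonic and horizontally weakly conformal, see \cite{BW}. A foliation of $P$ by curves is conformal if it is locally given by horizontally conformal submersions to $\C$. In terms of a unit tangent field $T$, this means that $g(\nabla_mT,m)=0$ for all isotropic $m\in T^\perp\otimes\C$.

\begin{The}[\cite{BE}, \cite{BW3}]\label{foliation}
The components of the fibers of a non-constant harmonic morphism $\pi\colon P\to M$, the critical ones included, form a smooth conformal foliation by geodesics. Locally $\pi=f\circ z$, where $z$ is a horizontally conformal submersion to $\C$ defining the foliation and $f$ is holomorphic and non-constant. Conversely, a horizontally conformal submersion to a surface with geodesic fibers is a harmonic morphism.
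\end{The}

\begin{The}[\cite{BW1}, \cite{BW2}]\label{spaceforms}
If $P$ is complete, simply connected and of constant curvature, then up to isometries this foliation consists of the Hopf circles in $S^3$, of parallel lines in $\R^3$, or of the geodesics in $H^3$ orthogonal to a totally geodesic plane or to a horosphere.
\end{The}

The orbits of a unit Killing field form a conformal foliation by geodesics, and the corresponding harmonic morphisms are said to be of Killing type. Note that a conformal vector field $K$ of a metric $g_0$ is a unit Killing field of $g_0/g_0(K,K)$ wherever $K\neq0$.

\subsection{Curvature in an Adapted Frame}

Let $\mF$ be a conformal foliation of $P$ by geodesics, with horizontal distribution $\mH=\mF^\perp$. On a flow box we choose a unit tangent field $T$ and a horizontally conformal submersion $z$ defining $\mF$. Then
$$g=\theta^2+2N|dz|^2,\qquad\theta=g(T,\cdot),\quad N>0.$$
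All tensors are extended complex multilinearly, and a dot denotes the derivative along $T$. The horizontal lift $Z$ of $\partial/\partial z$ satisfies $g(Z,Z)=0$ and $g(Z,\bar Z)=N$. Since the leaves are geodesics,
\begin{equation}\label{comm}
[T,Z]=[T,\bar Z]=0,\qquad[\bar Z,Z]=\kappa T,\qquad\dot\kappa=0,
\end{equation}
where $\kappa$ is imaginary and the last equation is the Jacobi identity. The function $\kappa$ vanishes exactly where the curvature of $\mH$ does. Put
$$r=\frac{\dot N+\kappa}{2N},\qquad v=r-\bar r=\frac\kappa N,\qquad\Gamma=\frac{ZN}{N}.$$
The Koszul formula gives
\begin{equation}\label{LC}
\nabla_TT=0,\quad\nabla_ZT=\nabla_TZ=rZ,\quad\nabla_ZZ=\Gamma Z,\quad\nabla_{\bar Z}Z=-\bar rNT,
\end{equation}
together with the conjugate equations. Let $S=\mathrm{Ric}-\frac14\mathrm{scal}\,g$ be the Schouten tensor, regarded as a bilinear form or as an endomorphism. We write
$$a=S(T,T),\qquad Nb=S(Z,\bar Z),\qquad N\Psi=S(T,\bar Z),\qquad\mu=b+\tfrac12r^2.$$

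\begin{Pro}\label{ricci}
We have $S(Z,Z)=0$ and
\begin{equation}\label{R}
\dot r+r^2=-(a+b),\qquad\bar Zr=-N\Psi,\qquad\bar Z\Gamma=2\kappa r-2N\mu.
\end{equation}
\end{Pro}

\begin{proof}
By \eqref{comm} and \eqref{LC},
$$R(T,Z)T=(\dot r+r^2)Z,\qquad R(\bar Z,Z)T=(\bar Zr)Z-(Z\bar r)\bar Z,$$
and the $Z$-component of $R(\bar Z,Z)Z$ is $\bar Z\Gamma+N|r|^2-\kappa r$. Compare this with
$$R(X,Y)U=S(Y,U)X-S(X,U)Y+g(Y,U)SX-g(X,U)SY.\qedhere$$
\end{proof}

The equation $S(Z,Z)=0$ is due to Baird and Wood, see \cite[Chapter 10]{BW}, and restricts the fiber direction as follows. Call a line in $T_xP$ an \emph{axis} if $S$ is a multiple of $g$ on the orthogonal plane. Let $s_1\le s_2\le s_3$ be the eigenvalues of $S$, with orthonormal eigenvectors $f_1,f_2,f_3$. The multiple is necessarily $s_2$. If $s_1<s_3$, the axes are spanned by
$$\sqrt{s_2-s_1}\,f_1\pm\sqrt{s_3-s_2}\,f_3.$$
So there are at most two of them, and an axis fails to be an eigenline exactly when the eigenvalues are distinct.

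Thus $T$ spans an axis, and $\Psi\neq0$ exactly where the eigenvalues of $S$ are distinct. Moreover $b=s_2$, so the middle eigenvalue of
$$L:=S-\tfrac15(\tr S)\Id$$
is
\begin{equation}\label{defp}
p=\tfrac15(3b-a).
\end{equation}
In particular, the existence of $\mF$ forces this eigenvalue to be a smooth function on all of $P$.

\subsection{The Equations of Conformal Flatness}

A metric in dimension $3$ is conformally flat if and only if $\nabla S$ is totally symmetric. From \eqref{LC} we get $(\nabla_{\bar Z}S)(\bar Z,\bar Z)=0$, $(\nabla_TS)(T,T)=\dot a$ and
\begin{equation}\label{table}
\begin{aligned}
(\nabla_TS)(\bar Z,\bar Z)&=0,&(\nabla_{\bar Z}S)(T,\bar Z)&=N\bar Z\Psi,\\
(\nabla_TS)(\bar Z,T)&=N(\dot\Psi+r\Psi),&(\nabla_{\bar Z}S)(T,T)&=\bar Za-2\bar rN\Psi,\\
(\nabla_ZS)(\bar Z,\bar Z)&=2rN^2\Psi,&(\nabla_{\bar Z}S)(Z,\bar Z)&=N\bar Zb+\bar rN^2\Psi,\\
(\nabla_TS)(Z,\bar Z)&=N\dot b,&(\nabla_ZS)(T,\bar Z)&=Z(N\Psi)+rN(a-b).
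\end{aligned}
\end{equation}

\begin{Pro}\label{cf}
The metric $g$ is conformally flat if and only if
\begin{equation}\label{C}
\bar Z\Psi=0,\qquad\bar Z\mu=\kappa\Psi,\qquad Z(N\Psi)=N(\dot\mu+2r\mu).
\end{equation}
In this case we also have
\begin{align}
\bar Zb&=2\kappa\Psi+\bar rN\Psi,\label{Cb}\\
Z(N\Psi)&=N\big(\dot b+r(b-a)\big),\label{Cpsi}\\
5\bar Zp&=5\kappa\Psi-N\dot\Psi.\label{Cp}
\end{align}
\end{Pro}

\begin{proof}
Total symmetry of $\nabla S$ means that the two entries in each row of \eqref{table} agree. The first row gives $\bar Z\Psi=0$. The third and fourth give \eqref{Cb} and \eqref{Cpsi}, which by \eqref{R} are equivalent to the other two equations of \eqref{C}. The second row reads
$$\bar Za=N\dot\Psi+(r+2\bar r)N\Psi.$$
It follows from \eqref{Cb}, because \eqref{R} implies $\bar Z(a+b)=N\dot\Psi+(3r+\bar r)N\Psi$. Combining it with \eqref{Cb} gives \eqref{Cp}.
\end{proof}

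The next equation corresponds to the equation for the curvature function of $\mH$ in \cite{He1}. In our gauge it becomes an elliptic equation on the leaf space.

\begin{Lem}\label{uc}
If $g$ is conformally flat, then
\begin{equation}\label{D}
\bar ZZv=-2\kappa\mu.
\end{equation}
Either $\mH$ is integrable, or its curvature is non-zero on an open dense subset of $P$.
\end{Lem}

\begin{proof}
By \eqref{R} and \eqref{Cpsi} we have $Z\bar Zr=-N(\dot b+r(b-a))$. Conjugation gives $\bar ZZ\bar r$, and \eqref{comm} gives $\bar ZZr=Z\bar Zr+\kappa\dot r$. Hence
$$\bar ZZv=\kappa(a-b+\dot r)=-\kappa(2b+r^2).$$
Now insert $v=\kappa/N$ and restrict to a transversal of $\mF$. As $\kappa$ is a function of $z$, we find that $\partial_z\partial_{\bar z}\kappa$ is a linear combination of $\kappa$ and its first derivatives with smooth coefficients. By unique continuation \cite{Ar}, if $\kappa$ vanishes on an open subset of a flow box, it vanishes on the whole box. The claim follows because $P$ is connected.
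\end{proof}

\section{Cyclidic Metrics and the Local Classification}

We first introduce the metrics which appear in the classification and characterize them by their Schouten tensor. Then we treat the two cases of Lemma \ref{uc}.

\subsection{Cyclidic Metrics}

\begin{Def}
Let $q$ be the restriction to $S^3\subset\R^4$ of a real polynomial of degree at most $2$. The metric $g_q=g_{S^3}/q$ on $\{q>0\}$ is called cyclidic.
\end{Def}

Identify $S^3$ with the rays of the future light cone in $\R^{4,1}$. Then $q$ is the restriction of a quadratic form $\hat q$, and $g_q$ is the metric induced on the section $\{\hat q=1\}$ of the cone. So the class of cyclidic metrics is M\"obius invariant. In stereographic coordinates it consists of the metrics $|dy|^2/q$ in which $q$ is a linear combination of products of two of the functions $1,y_1,y_2,y_3,|y|^2$. That is,
\begin{equation}\label{quartic}
q=c_4|y|^4+|y|^2\langle u,y\rangle+(\text{a polynomial of degree at most }2).
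\end{equation}

Consider the condition that, for some $1$-form $\eta$,
\begin{equation}\label{Q}
(\nabla_XS)(Y,U)=\eta(X)g(Y,U)+\eta(Y)g(U,X)+\eta(U)g(X,Y).
\end{equation}
It defines Gray's class $\mathcal Q$ \cite{G}, also known as Sinyukov manifolds. See \cite{IP} for the conformally flat members of this class in dimension $4$. We claim no novelty for the following lemma.

\begin{Lem}\label{cyc}
A conformally flat metric satisfies \eqref{Q} if and only if it is locally cyclidic.
\end{Lem}

\begin{proof}
A cubic form is divisible by the metric if and only if it vanishes on all complex isotropic vectors $n$. So \eqref{Q} says that $(\nabla_nS)(n,n)=0$ for such $n$. For $g=\phi^{-2}g_0$ we have
\begin{equation}\label{change}
S=S_0+\frac{\Hess_0\phi}{\phi}-\frac{|d\phi|_0^2}{2\phi^2}\,g_0.
\end{equation}
Take $g_0=|dy|^2$, $q=\phi^2$ and $n$ constant. Then $S(n,n)=\phi_{nn}/\phi$ and $\nabla_nn=-2(\phi_n/\phi)n$, so
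$$(\nabla_nS)(n,n)=\frac{\phi\phi_{nnn}+3\phi_n\phi_{nn}}{\phi^2}=\frac{q_{nnn}}{2q}.$$
Thus \eqref{Q} is equivalent to $q_{ijk}=\delta_{ij}V_k+\delta_{jk}V_i+\delta_{ki}V_j$ for some $V$. The functions \eqref{quartic} satisfy this with $V=8c_4y+2u$.

Conversely, let $q$ be a solution and $i\neq l$. Computing $q_{iiil}$ in two ways gives $3\partial_lV_i=\partial_iV_l$, and by symmetry both sides vanish. Also $\partial_iV_i=q_{iill}=\partial_lV_l$. Hence $dV$ is a constant multiple of the identity. So $V=8c_4y+2u$ for some $c_4$ and $u$, and $q$ has the form \eqref{quartic}.
\end{proof}

\begin{Pro}\label{converse}
Let $g$ be cyclidic. Where the eigenvalues of $S$ are distinct, each of the two local axis fields is tangent to a conformal foliation by geodesics.
\end{Pro}

\begin{proof}
Let $T$ be a unit field spanning an axis, and let $m$ be a nowhere vanishing isotropic section of $T^\perp\otimes\C$. Then $S(m,m)=0$, and $S(T,m)\neq0$ because $T$ is not an eigenvector. For any $X$ we have $\nabla_Xm\equiv-g(\nabla_XT,m)T$ modulo $m$. Differentiating $S(m,m)=0$ and using \eqref{Q} gives
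$$2g(\nabla_XT,m)S(T,m)=(\nabla_XS)(m,m)=2\eta(m)g(X,m).$$
For $X=T$ we get $\nabla_TT=0$, and for $X=m$ we get conformality.
\end{proof}

We shall need the tensor $L$ in two models:
\begin{enumerate}[\quad(A)]
\item $g=g_{S^3}/q$, where $q=\langle Ay,y\rangle$ and $A=\diag(a_0,a_1,a_2,a_3)$ with $0<a_0\le a_1\le a_2\le a_3$;
\item $g=|dy|^2/q$ on $\{q>0\}\subset\R^3$, where $q=c+\langle Ay,y\rangle$ and $A=\diag(a_1,a_2,a_3)$ with $c\geq0$ and $0\le a_1\le a_2\le a_3$.
\end{enumerate}
Put $B=A-q^{-1}\langle Ay,\cdot\rangle Ay$. In (A) we have $By=0$, so $B$ acts on $T_yS^3$. In both models \eqref{change} gives $S=B-\frac{|Ay|^2}{2q}\Id$ as an endomorphism. Since $\tr B=\tr A-|Ay|^2/q$, this means
\begin{equation}\label{LB}
L=B-\tfrac15(\tr A)\Id.
\end{equation}
Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $B$ on the tangent space. As $A-B$ is positive semidefinite of rank at most one, in both models
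\begin{equation}\label{interlace}
\lambda_1\le a_1\le\lambda_2\le a_2\le\lambda_3\le a_3.
\end{equation}

\subsection{The Integrable Case}

\begin{Pro}\label{integrable}
Let $\mF$ be a conformal foliation by geodesics with integrable $\mH$. Then $g$ is conformally flat if and only if near each point there are coordinates $(t,z)$, with $z$ constant on the leaves of $\mF$, such that
\begin{equation}\label{W}
g=dt^2+\frac{|dz|^2}{W^2},\qquad W=c_1(t)|z|^2+c_2(t)z+\overline{c_2(t)z}+c_3(t).
\end{equation}
Here $c_1,c_3$ are real and $c_2$ is complex, and they are arbitrary smooth functions subject to $W>0$.
\end{Pro}

\begin{proof}
As $\kappa=0$, the form $\theta$ is closed. So locally $\theta=dt$, $Z=\partial_z$ and $r=\frac12\partial_t\log N$. By \eqref{R} we have $(\log N)_{z\bar z}=-2N\mu$, so $2\mu$ is the Gaussian curvature of the surfaces $t=\mathrm{const}$. The third equation of \eqref{C} holds automatically, since
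$$Z(N\Psi)=-r_{z\bar z}=\partial_t(N\mu)=N(\dot\mu+2r\mu).$$
The second says that each surface $t=\mathrm{const}$ has constant curvature. Writing $2N=W^{-2}$, we find $\Psi=2(W\dot W_{\bar z}-\dot WW_{\bar z})$ and
$$\Psi_{\bar z}=2W^2\,\partial_t(W_{\bar z\bar z}/W).$$
So the first equation says that $W_{zz}/W$ is independent of $t$.

The metrics \eqref{W} satisfy both conditions. Conversely, if the conditions hold, choose $z$ such that the metric of one surface $t=t_0$ takes the standard form $|dz|^2/(1+\mathrm{const}\cdot|z|^2)^2$. Then $W_{zz}=0$ for $t=t_0$, and hence for all $t$. The real solutions of this equation are the functions in \eqref{W}.
\end{proof}

\subsection{The Non-Integrable Case}

In this subsection $g$ is conformally flat and $\mF$ is a conformal foliation by geodesics.

\begin{Lem}\label{QL}
Equation \eqref{Q} holds if and only if $\dot\Psi=0$ and $\dot p=0$. In this case $\bar Zp=\kappa\Psi$.
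\end{Lem}

\begin{proof}
By \eqref{table}, the components of \eqref{Q} which are not automatically satisfied are
$$\eta(\bar Z)=N(\dot\Psi+r\Psi),\quad\eta(\bar Z)=rN\Psi,\quad\eta(T)=\dot b,\quad3\eta(T)=\dot a,$$
and their conjugates. The last claim is \eqref{Cp}.
\end{proof}

The following proposition is the central step of the paper.

\begin{Pro}\label{key}
If $\mH$ is not integrable, then $\dot\Psi=0$.
\end{Pro}

\begin{proof}
By Lemma \ref{uc} and continuity, it suffices to prove this on a small flow box on which neither $\kappa$ nor $\Psi$ vanishes. Let $\mO$ be the algebra of smooth CR functions on this box, that is, of solutions of $\bar Zf=0$. It is closed under $f\mapsto\dot f$, and it contains $\Psi^{\pm1}$ and $\ell:=\dot\Psi/\Psi$. Choose a smooth function $w$ of $z$ with $\partial_{\bar z}w=\kappa$, and put $j=\partial_zw$. Then
$$\dot w=0,\qquad Tj=0,\qquad\bar Zw=\kappa,\qquad\bar Zj=Z\kappa.$$
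On expressions $F(w)$ with $F\in\mO[X]$, the operator $\kappa^{-1}\bar Z$ acts as $d/dX$. Applying it repeatedly, we see that
\begin{equation}\label{transc}
F(w)=0\text{ on the box}\quad\Longrightarrow\quad F=0\text{ in }\mO[X].
\end{equation}

We now integrate our equations along $\bar Z$. By \eqref{C},
$$\mu/\Psi-w\in\mO.$$
Next, \eqref{R} and \eqref{C} give
$$\bar Z(\dot r-r^2-\ell r-\mu)=-\dot N\Psi-N\dot\Psi+2rN\Psi+N\dot\Psi-\kappa\Psi=0.$$
Hence there is $n\in\mO$ with
\begin{equation}\label{riccati}
\dot r=r^2+\ell r+\Psi w+n.
\end{equation}
The third equation of \eqref{C} can be written as
\begin{equation}\label{Gamma}
\Gamma=\epsilon+2r\mu/\Psi,\qquad\epsilon:=(\dot\mu-Z\Psi)/\Psi.
\end{equation}
Here $\epsilon\in\mO$, because $\bar Z\dot\mu=\kappa\dot\Psi=\bar ZZ\Psi$. By \eqref{D}, the function $-Zv/\Psi$ has the same $\bar Z$-derivative $2\kappa\mu/\Psi$ as $(\mu/\Psi)^2$. Therefore
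$$-Zv/\Psi=Q(w)$$
for a monic polynomial $Q\in\mO[X]$ of degree $2$. Finally, using $NZv=Z\kappa-\kappa\Gamma$ and \eqref{Gamma}, we get
$$\bar Z\big(rQ(w)\big)=NZv+2\kappa r\mu/\Psi=Z\kappa-\kappa\epsilon=\bar Z(j-\epsilon w).$$
Thus
\begin{equation}\label{rQ}
rQ(w)=j+e(w)
\end{equation}
for some $e\in\mO[X]$ of degree at most $1$.

Let the dot act on polynomials coefficientwise. Differentiate \eqref{rQ} along $T$, multiply by $Q(w)$, and insert \eqref{riccati} and \eqref{rQ}. With all polynomials evaluated at $w$, this gives
$$\dot eQ-(j+e)\dot Q=(j+e)^2+\ell(j+e)Q+(\Psi w+n)Q^2.$$
In other words,
\begin{equation}\label{curve}
j^2+\mA(w)j+\mB(w)=0,
\end{equation}
where
$$\mA=2e+\ell Q+\dot Q,\qquad\mB=(\Psi X+n)Q^2+e^2+e(\ell Q+\dot Q)-\dot eQ.$$
The polynomial $\mA$ has degree at most $2$, and $\mB$ has degree $5$ with leading coefficient $\Psi$.

Since $w$ and $j$ are constant along $T$, differentiating \eqref{curve} gives $\dot\mA(w)j+\dot\mB(w)=0$. Multiply the equation $(2j+\mA(w))^2=\mA(w)^2-4\mB(w)$ by $\dot\mA(w)^2$ and eliminate $j$. By \eqref{transc} we obtain the identity
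$$(\mA\dot\mA-2\dot\mB)^2=\dot\mA^2\,(\mA^2-4\mB)$$
in $\mO[X]$. At each point of the box this is an identity in $\C[X]$, in which $\mA^2-4\mB$ has degree $5$. If $\dot\mA\neq0$ at some point, the right-hand side has odd degree there, which is impossible for a square. So $\dot\mA=0$, and then $\dot\mB=0$. The coefficient of $X^5$ in $\dot\mB$ is $\dot\Psi$.
\end{proof}

\begin{Pro}\label{twist}
If $\mH$ is not integrable, then $g$ is locally cyclidic. If moreover $g$ is not of constant curvature, then the eigenvalues of $S$ are distinct on an open dense set, and $p$ is not constant.
\end{Pro}

\begin{proof}
By Proposition \ref{key} and \eqref{Cp} we have $\bar Zp=\kappa\Psi$. Apply $Z$ to \eqref{Cb} and use \eqref{R} and \eqref{Cpsi}:
$$Z\bar Zb=2Z\bar Zp-N^2|\Psi|^2+N\bar r\dot b+N|r|^2(b-a).$$
For a real function $f$ we have $\overline{Z\bar Zf}-Z\bar Zf=\kappa\dot f$. Subtracting the equation above from its conjugate therefore gives $\kappa\dot b=2\kappa\dot p+\kappa\dot b$. So $\dot p=0$ by Lemma \ref{uc}, and $g$ is locally cyclidic by Lemmas \ref{QL} and \ref{cyc}.

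Since $\dot\Psi=\bar Z\Psi=0$, on each flow box $\Psi$ is a holomorphic function of $z$. As $P$ is connected, $\Psi$ either vanishes identically or is non-zero on an open dense set. In the first case the imaginary part of \eqref{Cpsi} gives $\kappa(b-a)=0$. Then $S=bg$, and the curvature is constant by Schur's lemma. In the second case $\bar Zp=\kappa\Psi$ does not vanish identically.
\end{proof}

Theorem \ref{foliation} and Propositions \ref{converse}, \ref{integrable} and \ref{twist} together give the local classification.

\begin{The}\label{local}
Let $\pi\colon(P,g)\to M$ be a non-constant harmonic morphism on a conformally flat $3$-manifold. Then one of the following holds on all of $P$.
\begin{enumerate}[\quad\rm(i)]
\item The horizontal distribution is integrable. Locally $g$ has the form \eqref{W}, and $\pi$ is a holomorphic function of $z$.
\item The metric has constant curvature.
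\item The metric is locally cyclidic, the eigenvalues of $S$ are distinct on an open dense set, and the fibers are tangent to one of the two axes.
\end{enumerate}
Conversely, every metric \eqref{W} is conformally flat and has the harmonic morphism $z$. For every cyclidic metric, near any point where the eigenvalues of $S$ are distinct, each of the two axis fields is tangent to the fibers of a harmonic morphism.
\end{The}

The local harmonic morphisms in case (ii) are described by holomorphic data in \cite{BW2}. Case (iii) contains examples of Killing type, but in general it is of a different nature.

\begin{Pro}\label{example}
Take model {\rm(A)} with $a_0<a_1<a_2<a_3$, on the open set $U\subset S^3$ where all $y_i$ are positive. The eigenvalues of $S$ are distinct on $U$, and the curvature of the horizontal distribution of either axis field vanishes nowhere. No open subset of $U$ carries a non-zero Killing field.
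\end{Pro}

\begin{proof}
The characteristic polynomial of $B$ on $\R^4$ is
$$\det(B-x)=\prod_i(a_i-x)\Big(1-\frac1q\sum_i\frac{a_i^2y_i^2}{a_i-x}\Big),$$
and it also equals $-x\prod_k(\lambda_k-x)$. Setting $x=a_i$ gives
\begin{equation}\label{coord}
\frac{a_iy_i^2}{q}=\frac{\prod_k(\lambda_k-a_i)}{\prod_{l\neq i}(a_l-a_i)}.
\end{equation}
So on $U$ no $\lambda_k$ equals any $a_i$. By \eqref{interlace} the $\lambda_k$ are distinct, and hence smooth. Since \eqref{coord} expresses $y$ smoothly in terms of them, they are coordinates on $U$. By \eqref{LB} a Killing field annihilates all three, so it vanishes. Finally, $dp=d\lambda_2\neq0$ and $\dot p=0$, so $\kappa\Psi=\bar Zp\neq0$ by Lemma \ref{QL}.
\end{proof}

\begin{Rem*}
The $\lambda_k$ are confocal cyclidic coordinates. Put $F(x)=x\prod_i(x-a_i)$ and $du_k=d\lambda_k/(2\sqrt{|F(\lambda_k)|})$. Then \eqref{coord} leads to the classical expression (see \cite{Bo})
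$$g=\sum_{k=1}^3\Big(\prod_{l\neq k}|\lambda_k-\lambda_l|\Big)du_k^2,$$
and the two harmonic morphisms are $u_1+iu_2\pm u_3$. This can be checked directly. Each $u_k$ is harmonic, and the gradients of the two maps are isotropic because $\sum_k\prod_{l\neq k}(\lambda_k-\lambda_l)^{-1}=0$. With a cubic in place of the quintic $F$ one obtains ellipsoidal coordinates on $\R^3$, where solutions of this kind go back to Jacobi \cite{J}.
\end{Rem*}

\section{Harmonic Morphisms on Complete Conformally Flat $3$-Manifolds}

We now assume that $g$ is complete. The cyclidic metric then extends to the points where two eigenvalues of $L$ meet. In general the middle eigenvalue has a corner there, which \eqref{defp} forbids. This will single out the examples of Killing type.

\begin{Lem}\label{normal}
A complete, simply connected, locally cyclidic manifold is a Riemannian covering of model {\rm(A)}, or of a component of model {\rm(B)}.
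\end{Lem}

\begin{proof}
Let $\delta\colon P\to S^3$ be a developing map \cite{K}. Near each point we have $g=\delta^*g_q$ for some $q$. As $q$ is determined by its values on any open set, the same $q$ works everywhere. So $\delta$ is a local isometry into a component $\Omega$ of $\{q>0\}$. Since $P$ is complete, $\delta$ is a covering of $\Omega$, and $(\Omega,g_q)$ is complete.

Suppose that $\Omega=S^3$. Then $\hat q$ is positive on the non-zero isotropic vectors of $\R^{4,1}$. By Finsler's lemma \cite{F}, it becomes positive definite after adding a multiple of the Lorentz form. So it is diagonal in a Lorentz orthonormal basis, and we obtain (A) after a M\"obius transformation.

Suppose that $\Omega\neq S^3$. On $\partial\Omega$ we have $q=0$. We also have $dq=0$ there, since otherwise a transversal curve would reach the boundary with finite $g_q$-length. Project stereographically from a boundary point. Because $q$ vanishes to second order at this point, the metric becomes $|dy|^2/q$ with a new polynomial $q$ of degree at most $2$.

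This polynomial is non-negative on $\R^3$. Otherwise a segment from $\Omega$ to a point with $q<0$ would meet $\partial\Omega$ in a simple zero of $q$. A Euclidean motion now brings $q$ into the form (B).
\end{proof}

\begin{The}\label{complete}
Let $\pi\colon(P,g)\to M$ be a non-constant harmonic morphism on a complete conformally flat $3$-manifold. Then the universal covering of $P$, with the lifted foliation, is isometric to one of the following:
\begin{enumerate}[\quad\rm(a)]
\item $S^3\subset\C^2$ with $K=(i\alpha z_1,i\beta z_2)$;
\item $\R^3\setminus\{0\}$ with $K=\alpha y+\beta\,e_1\times y$;
\item $\R^3$ with $K=\alpha e_1+\beta\,e_1\times y$;
\item $\R\times\Sigma$ with the metric $dt^2+h_t$ and the leaves $\R\times\{x\}$. Here either $h_t=\phi(t)^2h$ and $(\Sigma,h)$ is the Euclidean or the hyperbolic plane, or $\Sigma=\CP^1$ and $h_t$ is a smooth family of conformal metrics of constant curvature.
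\end{enumerate}
In {\rm(a)--(c)} the constants $\alpha,\beta$ are positive, the metric is $g_0/g_0(K,K)$ with $g_0$ the standard metric, and the leaves are the orbits of $K$. Conversely, all these spaces are complete and conformally flat, and their foliations are conformal foliations by geodesics.
\end{The}

\begin{proof}
We may assume that $P$ is simply connected. If the curvature is constant, Theorem \ref{spaceforms} gives (a) with $\alpha=\beta$, or (d).

Suppose that $\mH$ is integrable. Then $\theta=dt$ globally, and the flow of $T$ identifies $P$ with $\R\times\Sigma$, with $g=dt^2+h_t$. The surface $\Sigma$ is simply connected. The metrics $h_t$ are complete and mutually conformal, and they have constant curvature by Proposition \ref{integrable}. On $\C$ and on the disc such a metric is unique up to scale. So we obtain (d).

In the remaining case, Proposition \ref{twist} and Lemma \ref{normal} show that $P$ covers (A) or a component of (B). By \eqref{defp} and \eqref{LB} the function $\lambda_2$ is smooth there, and by Proposition \ref{twist} it is not constant. So \eqref{interlace} gives
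$$a_1<a_2.$$
In particular $\{q>0\}$ is connected, and $S$ is nowhere a multiple of $g$.

Suppose that along some curve two eigenvalues of $B$ are distinct constants, and that the third runs through an open interval $I$ with non-zero derivative. Then $I$ contains neither of the two constants, for otherwise $\lambda_2$ would not be differentiable. We apply this three times.

\emph{Model} (A). On the open quarter circle where $y_1=y_2=0$ and $y_0,y_3>0$, the eigenvalues are $a_1$, $a_2$ and $a_0a_3/q$. Here $I=(a_0,a_3)$. Hence $a_0=a_1$ and $a_2=a_3$, so $q=g_0(K,K)$ with $K$ as in (a).

\emph{Model} (B) \emph{with $c=0$}. We have $By=0$. If $a_1=0$, then also $Be_1=0$, so $0$ is a double eigenvalue and $\lambda_2$ is constant. Thus $a_1>0$. On the open unit quarter circle where $y_2=0$ and $y_1,y_3>0$, the eigenvalues are $0$, $a_2$ and $a_1a_3/q$. Here $I=(a_1,a_3)$. Hence $a_2=a_3$, so $q=a_1|y|^2+(a_2-a_1)(y_2^2+y_3^2)=|K|^2$ with $K$ as in (b).

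\emph{Model} (B) \emph{with $c>0$}. On the positive $y_3$-axis the eigenvalues are $a_1$, $a_2$ and $a_3c/q$. Here $I=(0,a_3)$. Hence $a_1=0$ and $a_2=a_3$, so $q=c+a_2(y_2^2+y_3^2)=|K|^2$ with $K$ as in (c).

In each case $\{q>0\}$ is simply connected, so it is isometric to $P$. It remains to identify the foliation. Let $K'$ be obtained from $K$ by changing the sign of $\beta$. Both are unit Killing fields of $g$, so both span axes by Proposition \ref{ricci}. They are linearly independent outside two circles in (a), and outside the $y_1$-axis in (b) and (c). The complement of these curves is connected and dense, and on it $K$ and $K'$ span the only two axes. So $T$ is one of $\pm K,\pm K'$ on all of $P$. A reflection preserving $g$ interchanges $K$ and $K'$.

For the converse, the metrics in (d) are locally of the form \eqref{W}. They are complete because on every bounded $t$-interval they are comparable to a complete product metric. In (a)--(c) the field $K$ is conformal for $g_0$ and has no zeros. Completeness follows from $|K|\le C|y|$ in (b) and from $|K|\le C(1+|y|)$ in (c).
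\end{proof}

The harmonic morphisms belonging to (a) are classical Hopf constructions, see \cite{BE}, \cite{BR} and \cite{BW}. We recall them in a convenient form. For coprime positive integers $k,l$ put
$$g_{k,l}=\frac{g_{S^3}}{k^2|z_1|^2+l^2|z_2|^2},\qquad\pi_{k,l}=\chi(|z_2|^2)\,\frac{z_2^k}{z_1^l}\colon S^3\to\CP^1,$$
where $\chi$ is the smooth positive function on $[0,1]$ with $\chi(0)=1$ and
$$\frac{\chi'(u)}{\chi(u)}=\frac{\sqrt{k^2(1-u)+l^2u}-k(1-u)-lu}{2u(1-u)}.$$
With $z_1=e^{i\varphi_1}\cos s$ and $z_2=e^{i\varphi_2}\sin s$ we get
$$d\log\pi_{k,l}=\frac{\sqrt{k^2\cos^2s+l^2\sin^2s}}{\sin s\cos s}\,ds+i(k\,d\varphi_2-l\,d\varphi_1).$$
The real and imaginary parts are orthogonal and of equal length, and the fibers of $\pi_{k,l}$ are exactly the orbits of $K=(ikz_1,ilz_2)$. So $\pi_{k,l}$ is a harmonic morphism for $g_{k,l}$, by Theorem \ref{foliation} where $z_1z_2\neq0$ and by continuity elsewhere. It is a submersion if and only if $k=l=1$, and $\pi_{1,1}$ is the Hopf fibration.

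\begin{The}\label{sphere}
Let $g$ be a conformally flat metric on $S^3$, and let $\pi\colon(S^3,g)\to M$ be a non-constant harmonic morphism. Then $M\cong\CP^1$, and after a diffeomorphism of $S^3$
$$g=c\,g_{k,l},\qquad\pi=f\circ\pi_{k,l},$$
where $c>0$, the integers $k,l\geq1$ are coprime, and $f$ is a non-constant rational function. All these maps are harmonic morphisms. If $\pi$ is a submersion, then $g$ is round, and $\pi$ is the Hopf fibration up to an isometry of $S^3$ and a M\"obius transformation of $\CP^1$.
\end{The}

\begin{proof}
Only case (a) of Theorem \ref{complete} is compact. If $\alpha/\beta$ were irrational, $\pi$ would be constant on the tori $|z_1|=\mathrm{const}$ and have rank at most $1$. Being horizontally weakly conformal, it would be constant. So $\alpha:\beta=k:l$ and $g=c\,g_{k,l}$.

As $\pi$ is constant on the orbits of $K$, we have $\pi=f\circ\pi_{k,l}$ with $f\colon\CP^1\to M$ continuous. By Theorem \ref{foliation}, $f$ is holomorphic or antiholomorphic on $\C^*$. The isometry $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ conjugates $\pi_{k,l}$, so we may assume that $f$ is holomorphic. The singularities at $0$ and $\infty$ are removable. Hence $M\cong\CP^1$ and $f$ is rational. Conversely, a harmonic morphism followed by a holomorphic map is a harmonic morphism.

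If $\pi$ is a submersion, then $\pi_{k,l}$ is a submersion and $f$ is unbranched. So $k=l=1$ and $f$ has degree $1$.
\end{proof}

We finish with a consequence which extends the result of \cite{He1} on lens spaces.

\begin{Cor}
Let $\pi\colon(P,g)\to M$ be a non-constant harmonic morphism on a closed conformally flat $3$-manifold.
\begin{enumerate}[\quad\rm(1)]
\item If the fundamental group of $P$ is finite, then $\pi$ lifts to one of the maps of Theorem \ref{sphere}. If $\pi$ is also a submersion, then $g$ has constant curvature and the lift is the Hopf fibration.
\item If the fundamental group is infinite, then $P$ is finitely covered by the product of a closed surface and a circle.
\end{enumerate}
\end{Cor}

\begin{proof}
In (1) the universal covering is compact, so it is as in case (a) of Theorem \ref{complete}, and Theorem \ref{sphere} applies.

In (2) we are in case (b), (c) or (d). Case (c) has no compact quotient, because the isometry invariant function $\lambda_2=a_2c/q$ does not attain its infimum. Passing to a double covering if necessary, we may assume that $T$ is globally defined on $P$. Then $P$ carries a closed $1$-form which is positive on $T$. In case (d) this is $\theta$. In case (b) it is $d\log|y|$, which descends to $P$ because the deck transformations are M\"obius transformations preserving $\{0,\infty\}$ and the field $K$.

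Approximating this form by one with rational periods, as in \cite{T}, we obtain a fibration of $P$ over a circle whose fibers are connected and transverse to $T$. So $P$ is the mapping torus of the first return map $\Phi$ of a fiber $\Sigma$. By Theorem \ref{foliation}, $\pi|_\Sigma$ is a branched covering of some finite degree $d$. Since $\pi\circ\Phi=\pi$, the map $\Phi$ permutes the points of each fiber of $\pi|_\Sigma$. Thus $\Phi^{d!}=\Id$, and $\Sigma\times S^1$ is a finite covering of $P$.
\end{proof}

For example, a circle bundle with non-zero Euler number over a closed oriented surface of genus at least $2$ is not finitely covered by a product \cite{S}. Its projection is a harmonic morphism for any connection metric, and some of these bundles admit conformally flat metrics \cite{GLT}. By the corollary, no conformally flat metric on such a bundle admits a non-constant harmonic morphism to a surface.

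\end{document}
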